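\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bet}{\beta^{(2)}}

\begin{document}

\begin{center}
{\LARGE\boldmath\bf $L^2$-Betti numbers of groups that are not properly proximal}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We construct a finitely generated group with a two-dimensional classifying space that is not properly proximal and has infinite second $L^2$-Betti number.
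It follows that the vanishing theorem for inner amenable groups of \cite{td} does not extend to non-properly proximal groups in any degree $n\geq2$.
More generally, we embed every countable group in a three-generated group that is not properly proximal and has the same $L^2$-Betti numbers in all degrees $n\geq 3$.
The construction is based on double cosets that split into finitely many one-sided cosets, as in the theory of almost-normal subgroups.
\end{abstract}

\section{Introduction}

Cheeger and Gromov \cite{cg} proved that the $L^2$-Betti numbers of an infinite amenable group all vanish, and much weaker forms of amenability have since been found to have the same effect.
It suffices that the group contain an infinite amenable subgroup that is \textit{almost normal}, meaning that each of its double cosets is a finite union of one-sided cosets.
This is due to Bader, Furman and Sauer \cite{bfs}, and was extended to rigid $C^*$-tensor categories by Valvekens \cite{valvekens}.
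It also suffices that the group be \textit{inner amenable}, i.e.\ that it carry a diffuse conjugation-invariant mean.
In degree one this goes back to Chifan, Sinclair and Udrea \cite{csu} and to Ozawa, while the higher degrees were settled only recently by Tucker-Drob \cite{td}.

Boutonnet, Ioana and Peterson \cite{bip} introduced \textit{proper proximality} in order to study Cartan subalgebras of crossed product factors.
Non-amenable bi-exact groups and lattices in non-compact semisimple Lie groups have this property \cite{bip}, and so do all countable acylindrically hyperbolic groups \cite{oty}.
Inner amenable groups never do \cite[Proposition~4.11]{bip}.
The failure of proper proximality is strictly weaker than inner amenability \cite{ipr}; see \cite{wang,ma} for further examples.
Nevertheless, Ding \cite{ding} showed that it still forces the first $L^2$-Betti number of an exact group to vanish.

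These results lead to the following problem: \textit{is every countable group with a nonzero $L^2$-Betti number properly proximal?}
To our knowledge, this was open in every degree $n\geq 2$.
A positive answer would contain the theorems of Ding and Tucker-Drob.
It would also bear on the well-known problem of whether a nonzero $L^2$-Betti number implies uniqueness of the Cartan subalgebra in all free ergodic crossed products (see \cite{ioana}).
For weakly amenable groups, such uniqueness is known in degree one \cite{pv}, and is implied by proper proximality \cite[Theorem~1.5]{bip}.

The main result of this paper, Theorem~\ref{thm:main}, answers the above question negatively in every degree $n\geq2$.
We obtain a three-generated group $\Gamma$ with a two-dimensional classifying space such that $\Gamma$ is not properly proximal and $\bet_2(\Gamma)=\infty$.
In degrees $n\geq 3$, we show that the $L^2$-Betti numbers of a non-properly proximal group can be prescribed arbitrarily.
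We make no claim that our groups are exact, and the question restricted to exact groups is left open.

Our dimension count resembles the mechanism behind the vanishing theorem of \cite{valvekens}.
There, induction along a double coset multiplies dimensions by a (weighted) count of the cosets it contains, so that zero-dimensional homology remains zero-dimensional.
Here, a similar scaling occurs for a free group $F$, whose first $L^2$-Betti number is \textit{not} zero.
A double coset consisting of $k$ cosets then contributes $k\,\bet_1(F)$, up to a bounded error, to the second $L^2$-Betti number of the ambient group.
At the same time, it provides $k$ coset representatives on which left multiplication by $F$ agrees with right multiplication, up to a permutation.
If the right multipliers stay in one finite set for infinitely many double cosets, then averaging over the representatives produces the invariant state that proper proximality forbids.

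The difficulty is that $F$ has to account for the entire group, so the double cosets must survive when arbitrary relations are imposed on $F$, and no homology may be lost in the process.
We achieve this with labelled graphs of large girth, following the graphical small cancellation method of Gromov \cite{gromov} and Osajda \cite{osajda}.
The resulting asphericity statement is uniform in the relations imposed, which allows us to feed the construction back into itself.

\section{Preliminaries}

\subsection{Dimension theory and \texorpdfstring{$L^2$}{L2}-Betti numbers}

All groups are countable and discrete.
We write $L(\Gamma)$ for the group von Neumann algebra of $\Gamma$, and put $\bet_n(\Gamma)=\dim_{L(\Gamma)}H_n(\Gamma;L(\Gamma))$.
Our reference is \cite[Chapter~6]{lueck}, in particular Theorems~6.7 and~6.54.
The dimension function is additive on short exact sequences and on direct sums, and assigns the value $k$ to $L(\Gamma)^k$.
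In particular, $\bet_1(\Gamma)$ is at most the number of generators of $\Gamma$.
For any subgroup $\Delta<\Gamma$, we have
\begin{equation}\label{eq:induction}
\dim_{L(\Gamma)}H_n(\Delta;L(\Gamma))=\bet_n(\Delta)\,,
\end{equation}
and $\bet_n(\Delta)=[\Gamma:\Delta]\,\bet_n(\Gamma)$ if the index is finite.
Moreover, $\bet_0(\Gamma)=1/|\Gamma|$, and the K\"unneth formula holds with the convention $0\cdot\infty=0$.
By Gaboriau's theorem \cite{gaboriau}, the $L^2$-Betti numbers of measure equivalent groups agree up to a common factor in $(0,\infty)$.

\subsection{Proper proximality}

Given an infinite group $\Gamma$, put
\[
\mathcal S(\Gamma)=\{f\in\ell^\infty(\Gamma)\mid f(\,\cdot\,g)-f\in c_0(\Gamma)\text{ for all }g\in\Gamma\}\,.
\]
This is a unital $C^*$-algebra containing $c_0(\Gamma)$, and both algebras are preserved by left translation.
We use the following characterisation as our definition.

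\begin{definition}[{\cite[Theorem~4.3(iii)]{bip}}]
An infinite group $\Gamma$ is \textit{properly proximal} if no state on $\mathcal S(\Gamma)$ that vanishes on $c_0(\Gamma)$ is invariant under left translation.
\end{definition}

\subsection{Graphs and aspherical complexes}

An edge path in a graph is \textit{reduced} if it does not backtrack.
The \textit{girth} of a graph is the least length of a nontrivial reduced closed path.
The \textit{rose} on a set is the graph with one vertex and an oriented loop, called a petal, for each element of the set.

A connected CW-complex is \textit{aspherical} if its universal cover is contractible.
Wedge sums of aspherical complexes are aspherical.
Moreover, if $B$ is aspherical, $C$ is a connected graph, and we attach both ends of $C\times[0,1]$ to $B$ by $\pi_1$-injective maps, then the resulting complex is aspherical.
Its fundamental group is the corresponding HNN extension, into which $\pi_1(B)$ embeds; see \cite[\S~3]{scott-wall}.

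\section{A nonvanishing theorem for groups that are not properly proximal}

\subsection{Double cosets and invariant states}

We first isolate the property of double cosets that obstructs proper proximality.

\begin{definition}\label{def:system}
Let $\Lambda<\Gamma$ be a subgroup generated by a finite set $S$.
A \textit{bounded coset system} for $\Lambda$ consists of a finite set $T\subset\Gamma$ and a sequence of nonempty finite families $(x_v)_{v\in V_i}$ in $\Gamma$, $i\geq1$, such that
\begin{enumerate}[(a)]
\item every element of $\Gamma$ occurs in only finitely many of the families;
\item for all $i\geq 1$ and $s\in S$, there is a permutation $\pi$ of $V_i$ with $sx_v\in x_{\pi(v)}T$ for all $v\in V_i$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:hecke}
Suppose that $\Lambda$ is almost normal and of infinite index in $\Gamma$.
Choose distinct double cosets $\Lambda g_i\Lambda$, and let $(x_v)_{v\in V_i}$ represent the finitely many cosets in $\Lambda g_i\Lambda/\Lambda$.
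Then (a) holds, and (b) holds with a finite set $T\subset\Lambda$ that may depend on $i$.
The definition asks for $T$ to be independent of $i$.
In return, it does not ask for the permutations in (b) to define an action of $\Lambda$.
\end{example}

\begin{proposition}\label{prop:criterion}
Suppose that $\Lambda<\Gamma$ admits a bounded coset system, and that $\Gamma$ is generated by $\Lambda$ and an element $t$ satisfying $t^{-1}\Lambda t\subset\Lambda$.
Then $\Gamma$ is not properly proximal.
\end{proposition}

\begin{proof}
Fix a free ultrafilter $\omega$ on the positive integers, and define a state on $\mathcal S(\Gamma)$ by
\[
\varphi(f)=\lim_{i\to\omega}\frac1{|V_i|}\sum_{v\in V_i}f(x_v)\,.
\]
By (a), the families eventually avoid any given finite set.
Hence $\varphi$ vanishes on $c_0(\Gamma)$, and
\[
\lim_{i\to\infty}\ \max_{v\in V_i,\,y\in T}|f(x_vy)-f(x_v)|=0\qquad\text{for all }f\in\mathcal S(\Gamma)\,.
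\]
Together with (b), this gives $\varphi(f(s\,\cdot\,))=\varphi(f)$ for $s\in S$.
So $\varphi$ is $\Lambda$-invariant.

For $k\geq0$, put $\varphi_k(f)=\varphi(f(t^k\,\cdot\,))$.
Since $t^{-k}\Lambda t^k\subset\Lambda$, each $\varphi_k$ is $\Lambda$-invariant.
We also have $\varphi_k(f(t\,\cdot\,))=\varphi_{k+1}(f)$.
Any weak$^*$ cluster point of the averages $\frac1m\sum_{k<m}\varphi_k$ is therefore a $\Gamma$-invariant state that vanishes on $c_0(\Gamma)$.
\end{proof}

The second half of this proof is the familiar fact that $\Lambda$ is co-amenable in $\Gamma$; see \cite{monod-popa}.

\subsection{Nonvanishing results}

We can now state our main theorem.

\begin{theorem}\label{thm:main}
Let $\Delta$ be a countable group, and $K$ a classifying space for $\Delta$ with one vertex and countably many edges.
Then $\Delta$ embeds in a group $\Gamma$ with the following properties:
\begin{enumerate}[(i)]
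\item $\Gamma$ is generated by three elements and is not properly proximal;
\item $\Gamma$ has a classifying space obtained from $K$ by attaching cells of dimensions one and two;
\item $\bet_0(\Gamma)=\bet_1(\Gamma)=0$, $\bet_2(\Gamma)=\infty$, and $\bet_n(\Gamma)=\bet_n(\Delta)$ for all $n\geq3$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (ii), the restriction map $H^n(\Gamma;V)\to H^n(\Delta;V)$ is an isomorphism for all $n\geq3$ and all $\Gamma$-modules $V$.
So the flexibility expressed by (iii) is not particular to $L^2$-coefficients.
\end{remark}

We record some consequences before giving the proof.

\begin{corollary}\label{cor:degree}
For every $n\geq 2$, there is a finitely generated group with an $n$-dimensional classifying space that is not properly proximal, and whose only nonzero $L^2$-Betti number is the one in degree $n$.
\end{corollary}

\begin{proof}
For $n=2$, take the group $\Gamma$ obtained from Theorem~\ref{thm:main} when $K$ is a point.
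In general, take $\Gamma\times G$, where $G$ is the direct product of $n-2$ free groups of rank two.
The K\"unneth formula gives the claim about $L^2$-Betti numbers.
Let $\varphi$ be an invariant state on $\mathcal S(\Gamma)$ that vanishes on $c_0(\Gamma)$, and put $\tilde\varphi(f)=\varphi(f|_\Gamma)$ for $f\in\mathcal S(\Gamma\times G)$.
This state is $\Gamma$-invariant and vanishes on $c_0(\Gamma\times G)$.
It is also $G$-invariant, because $f(gx)-f(x)=f(xg)-f(x)$ tends to zero as $x\to\infty$ in $\Gamma$, for each $g\in G$.
\end{proof}

\begin{corollary}\label{cor:sequence}
For every sequence $(b_n)_{n\geq3}$ in $[0,\infty]$, there is a three-generated group $\Gamma$ that is not properly proximal and satisfies $\bet_n(\Gamma)=b_n$ for all $n\geq 3$.
\end{corollary}

\begin{proof}
The direct product of $\ZZ/m\ZZ$ with $n$ free groups of rank two has $L^2$-Betti number $1/m$ in degree $n$, and zero in the other degrees.
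In degrees at least two, homology takes free products to direct sums, so $L^2$-Betti numbers add up by \eqref{eq:induction}.
Each $b_n$ is the sum of a countable, possibly empty, family of fractions $1/m$.
We may therefore take $\Delta$ to be a countable free product of groups of the above form.
\end{proof}

\begin{remark}
The example in \cite{ipr} is measure equivalent to an inner amenable group, so its $L^2$-Betti numbers vanish by \cite{td,gaboriau}.
The same two results show that the groups in Theorem~\ref{thm:main} do not arise in this way.
By \cite[Corollary~1.4]{bfs}, they are also not measure equivalent to any group with an infinite amenable almost-normal subgroup.
\end{remark}

\subsection{Proof of the nonvanishing theorem}

The proof has three steps.
We first encode infinitely many finite double cosets in a graph labelled by a finite alphabet.
Next, we show that attaching these double cosets to an arbitrary aspherical complex preserves asphericity.
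Finally, we iterate this operation along $\ZZ$ and pass to the quotient by the shift.

\subsubsection{A labelled graph}

Let $F$ be the free group on $a,b$, and $R$ the rose on $\{a,b\}$.
We use the graphs of Margulis \cite{margulis}.
Recall that
\[
a\mapsto\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad b\mapsto\begin{pmatrix}1&0\\2&1\end{pmatrix}
\]
embeds $F$ in $\mathrm{SL}_2(\ZZ)$.
Consider the Cayley graph of the image of $F$ in $\mathrm{SL}_2(\ZZ/p\ZZ)$ for an odd prime $p$, and let $g$ be its girth.
A word of length $g$ gives a matrix with entries bounded by $3^g$ in absolute value.
Hence $p\leq3^g+1\leq 4^g$, and the graph has at most $p^3\leq64^g$ vertices.

We can therefore choose a sequence $A_1,A_2,\dots$ of these graphs, with vertex sets $V_i$ and girths $g_i$, such that the integers $\ell_i=\lfloor g_i/5\rfloor$ satisfy
\begin{equation}\label{eq:sizes}
1\leq\ell_1<\ell_2<\cdots\qquad\text{and}\qquad 5\ell_i\leq|V_i|\leq C^{\ell_i}\,,\quad\text{where }C=64^9\,.
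\end{equation}
Put $A=\bigsqcup_iA_i$ and $V=\bigsqcup_iV_i$.
For $v\in V$ and $s\in\{a,b\}$, the graph $A$ has an edge $(v,s)$ from $v$ to $vs$.
Sending $(v,s)$ to $s$ defines a covering map $\lambda:A\to R$.

Put $q=(120C)^3$ and $\Sigma=\{a_1,\dots,a_q,b_1,\dots,b_q\}$, and let $R_\Sigma$ be the rose on $\Sigma$.
A colouring $\kappa$ of the edges of $A$ by $\{1,\dots,q\}$ defines a map
\[
\rho:A\to R_\Sigma:\ (v,s)\mapsto s_{\kappa(v,s)}\,.
\]
The \textit{label} of a path in $A$ is the word in $\Sigma^{\pm1}$ read by its image under $\rho$.
Erasing subscripts turns $\rho$ into $\lambda$, so a path is reduced if and only if its label is.

The next lemma is a variant of Osajda's labelling theorem \cite{osajda}, and is likewise proved with the Lov\'asz local lemma.

\begin{lemma}\label{lem:labels}
The colouring can be chosen so that the following holds for all $i$: if $\gamma$ is a reduced path of length $\ell_i$ in $A_i$, then no other path in $A$ has the same label as $\gamma$.
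\end{lemma}

\begin{proof}
Suppose that $A_1,\dots,A_{i-1}$ have been coloured, and colour the edges of $A_i$ uniformly and independently.
For $j\leq i$, consider the pairs of distinct reduced paths $\gamma$ in $A_i$ and $\gamma'$ in $A_j$ of length $\ell_j$ with $\lambda(\gamma)=\lambda(\gamma')$.
For each such pair, we call the event that $\gamma$ and $\gamma'$ have the same label a \textit{bad event of type $j$}.
It depends on at most $2\ell_j$ edges of $A_i$.

We claim that its probability is at most $q^{-\ell_j/3}$.
Neither path repeats an edge, since $\ell_j<g_j$ and $\ell_j<g_i$.
If $j<i$, the probability is therefore $q^{-\ell_j}$.
If $j=i$, the $k$th edges $e_k$ and $e_k'$ of the two paths are distinct for every $k$, because $\lambda$ is a covering map.
Each of the pairs $\{e_k,e_k'\}$ meets at most two of the others, so at least $\ell_i/3$ of them are pairwise disjoint.
The claim follows.

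An edge of $A_i$ lies on at most $2\ell\,3^{\ell-1}\leq6^\ell$ reduced paths of length $\ell$, and a path in $R$ has $|V_j|$ lifts to $A_j$.
So each edge is involved in at most $2(6C)^{\ell_j}$ bad events of type $j$.
Give a bad event $E$ of type $j$ the weight $w_E=4^{\ell_j}q^{-\ell_j/3}$.
Since the $\ell_j$ are distinct, the events involving a fixed edge have total weight at most
\[
2\sum_{\ell\geq1}(24\,C q^{-1/3})^\ell=2\sum_{\ell\geq1}5^{-\ell}=\frac12\,.
\]
Writing $E'\sim E$ when two events involve a common edge, we obtain
\[
w_E\prod_{E'\sim E}(1-w_{E'})\geq w_E\,2^{-2\ell_j}=q^{-\ell_j/3}\geq\mathbb P(E)\,.
\]
By the general local lemma \cite[Lemma~5.1.1]{alon-spencer}, some colouring of $A_i$ avoids all bad events.
We colour all components in this way.

Now let $\gamma$ be as in the statement, and let $\gamma'\neq\gamma$ be a path in $A_j$ with the same label.
If $j\geq i$, this is a bad event of type $i$ for $A_j$.
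If $j<i$, the initial segments of length $\ell_j$ give a bad event of type $j$ for $A_i$.
Both are excluded.
\end{proof}

We fix such a colouring from now on.

\subsubsection{Preserving asphericity}

The results of this section are variants of the asphericity of small cancellation presentations; compare \cite{cohen-lyndon} and \cite[Theorem~2.18]{gruber}.
In our situation, the role of the relator graphs is played by covers of the $A_i$ over which we have no control, so we give a direct proof.

\begin{lemma}\label{lem:planar}
Let $P\subset S^2$ be a compact connected oriented surface with nonempty boundary.
Suppose that $\eta:\partial P\to A$ traverses a nontrivial cyclically reduced edge loop on each boundary circle, and that $\psi:P\to R_\Sigma$ extends $\rho\circ\eta$.
Then there is a properly embedded arc $\alpha\subset P$ such that
\begin{enumerate}[(i)]
\item at the two endpoints of $\alpha$, the map $\eta$ crosses the midpoint of one and the same edge of $A$, in opposite directions;
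\item the loop $\psi|_\alpha$ is null-homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
After a homotopy relative to $\partial P$, we may assume that $\psi$ is transverse to the midpoints of the petals.
The preimage of these midpoints consists of circles, which we ignore, and properly embedded arcs.
Every such arc satisfies (ii).
There is one arc endpoint for each letter in the label of each boundary loop.
Since the orientation of a petal co-orients the arcs above its midpoint, the letters at the two ends of an arc are mutually inverse.

Collapse each complementary disc of $P$ to a vertex.
The arcs then form a finite graph in $S^2$; let $\mathcal G$ be one of its connected components.
A \textit{corner} is a pair of cyclically consecutive half-edges at a vertex, and the degree of a face of $\mathcal G$ is its number of corners.
No face has degree one, because the boundary labels are cyclically reduced.
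Let $k(\nu)$ be the number of corners at the vertex $\nu$ that lie in faces of degree at least three.
As $d/2-1\geq d/6$ for $d\geq3$, Euler's formula gives
\[
2=\sum_{\nu}1-\sum_{\text{faces }\Phi}\Big(\frac{\deg\Phi}{2}-1\Big)\leq\sum_\nu\Big(1-\frac{k(\nu)}6\Big)\,.
\]
Hence $k(\nu)\leq5$ for some vertex $\nu$.

The boundary loop at $\nu$ lies in some $A_i$, so it has length at least $g_i\geq5\ell_i$.
It follows that there are $\ell_i$ consecutive half-edges at $\nu$ such that all corners between them lie in faces of degree two.
They correspond to a reduced path $\gamma$ of length $\ell_i$ in $A_i$.
The other ends of these arcs are consecutive at a single vertex, possibly $\nu$ itself, where they occur in the opposite order and carry the inverse letters.
Reading them backwards gives a path $\gamma'$ in $A$ with the same label as $\gamma$.
By Lemma~\ref{lem:labels} we have $\gamma'=\gamma$, so each of these arcs satisfies (i).
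\end{proof}

\begin{proposition}\label{prop:aspherical}
Let $B$ be an aspherical complex and $\theta:R\to B$ any cellular map.
Let $M$ be obtained from $B\sqcup R_\Sigma$ by attaching $A\times[0,1]$ along $\theta\circ\lambda:A\times\{0\}\to B$ and $\rho:A\times\{1\}\to R_\Sigma$.
Then $B$ is a retract of $M$, and $M$ is aspherical.
\end{proposition}

\begin{proof}
Erasing subscripts and then applying $\theta$ gives a map $R_\Sigma\to B$ whose composition with $\rho$ is $\theta\circ\lambda$.
This defines the retraction.

We next show that $\pi_2(M)=0$, using the binding tie method of Stallings \cite{stallings}.
Identify $A$ with $A\times\{\frac12\}$, and write $M=M^-\cup_AM^+$, where $M^-$ and $M^+$ are the mapping cylinders of $\theta\circ\lambda$ and $\rho$.
These deformation retract onto $B$ and $R_\Sigma$, respectively.
A \textit{split sphere} is a map $\sigma:S^2\to M$ together with a decomposition $S^2=P^-\cup P^+$ into compact subsurfaces meeting exactly in their common boundary, such that $\sigma(P^\pm)\subset M^\pm$.
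By transversality, every map $S^2\to M$ is homotopic to a split sphere.
Each circle of $P^-\cap P^+$ maps to a loop in $A$.
We define its \textit{length} as the least length of a freely homotopic edge loop in $A$.

Assume that $\pi_2(M)\neq0$.
Among the split spheres that are not null-homotopic, choose one that minimises first the total length of the circles and then their number.
There is at least one circle, since $\pi_2(M^\pm)=0$.

Suppose that some circle is null-homotopic in $A$.
Cut $S^2$ along it and cap off both resulting discs with this null-homotopy, assigning each cap to the side that it adjoins.
We obtain two split spheres, which share the remaining circles between them, and whose classes add up to that of $\sigma$ for suitable base paths.
One of them is not null-homotopic, contradicting minimality.
So all circles are essential in $A$.
By homotopy extension on $P^-$ and $P^+$, we may assume that they traverse cyclically reduced edge loops.

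Apply Lemma~\ref{lem:planar} to a component $P$ of $P^+$, taking $\psi$ to be $\sigma|_P$ followed by the retraction $M^+\to R_\Sigma$.
We obtain an arc $\alpha\subset P$ whose endpoints both map to the midpoint $m$ of an edge $e$ of $A$, and such that $\sigma|_\alpha$ is null-homotopic in $M^+$.
After a homotopy of $\sigma|_P$ inside $M^+$ and relative to $\partial P$, the map $\sigma$ is constant on $\alpha$.
After a reparametrisation preserving $P^\pm$, it is constant on a band around $\alpha$, with value $m$.
As $m\in M^-$, we may transfer this band from $P^+$ to $P^-$.

This gives a new split sphere in the same homotopy class.
Its circles are obtained by cutting the old ones at the two ends of $\alpha$ and reconnecting the four strands along the sides of the band.
The old circles crossed $e$ in opposite directions at these two points.
Each of the two new strands therefore enters $e$, reaches $m$, and returns to the vertex it came from.
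Removing these backtracks shows that the total length has dropped by at least two.
This contradiction proves that $\pi_2(M)=0$.

Finally, let $\tilde M$ be the universal cover of $M$.
Since $\pi_1(B)$ embeds in $\pi_1(M)$, the preimage of $B$ in $\tilde M$ is a disjoint union of contractible complexes.
All other cells have dimension at most two, so $H_n(\tilde M)=0$ for $n\geq3$.
We also have $H_2(\tilde M)\cong\pi_2(M)=0$.
By the theorems of Hurewicz and Whitehead, $\tilde M$ is contractible.
\end{proof}

\subsubsection{Iterating the construction}

Let $\Delta$ and $K$ be as in Theorem~\ref{thm:main}.
We build a complex $W$ with one vertex by adding to $K$ the loops $a,b$, the loops in $\Sigma$, a loop $x_v$ for every $v\in V$, and three further loops $c,d,u$.
Let $y_1,y_2,\dots$ enumerate all edges of $W$ other than $c,d,u$, and let $y_0$ be the empty word.
We then attach a two-cell for each of the relations
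\begin{align}
s\,x_{vs}&=x_v\,\rho(v,s)&&(v\in V,\ s\in\{a,b\})\,,\label{eq:squares}\\
u^{-1}(c^ndc^{-n})u&=y_n\,d^ncd^{-n}&&(n\geq0)\,.\label{eq:hnn}
\end{align}
We regard $R$ as the subcomplex of $W$ formed by $a$ and $b$.
The relations \eqref{eq:squares} exhibit the double coset $\langle a,b\rangle x_v\langle\Sigma\rangle$, for $v\in V_i$, as the union of the cosets $x_w\langle\Sigma\rangle$ with $w\in V_i$.
The relations \eqref{eq:hnn} are those of the embedding theorem of Higman, Neumann and Neumann \cite{hnn}.

\begin{lemma}\label{lem:step}
Let $B$ be an aspherical complex, and $\theta:R\to B$ a cellular map that is surjective on fundamental groups.
Put $B'=B\cup_\theta W$.
Then
\begin{enumerate}[(i)]
\item $B'$ is aspherical, and $\pi_1(B')$ is generated by $d$ and $u$;
\item $\pi_1(B)$ and $\Delta$ embed in $\pi_1(B')$;
\item $x_v\neq x_w$ in $\pi_1(B')$ whenever $v\in V_i$, $w\in V_j$ and $i\neq j$.
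\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_1\subset B'$ be the union of $B$, the loops in $\Sigma$, the loops $x_v$, and the cells \eqref{eq:squares}.
This is the complex $M$ of Proposition~\ref{prop:aspherical} with the vertex of $R_\Sigma$ identified with the base vertex of $B$; the loop $x_v$ is the image of $\{v\}\times[0,1]$.
Thus $M_1$ is homotopy equivalent to $M\vee S^1$.
It is therefore aspherical, and $\pi_1(B)$ embeds in $\pi_1(M_1)$.
By \eqref{eq:squares}, there is a homomorphism $\pi_1(M_1)\to\ZZ$ that kills $\pi_1(B)$ and $\Sigma$ and sends $x_v$ to $i$ for all $v\in V_i$.
So the inequalities in (iii) hold in $\pi_1(M_1)$.

The wedge sum $B_1$ of $M_1$, $K$ and the rose on $\{c,d\}$ is aspherical, with fundamental group $\pi_1(M_1)*\Delta*F(c,d)$.
Each of the families $(c^ndc^{-n})_{n\geq 0}$ and $(y_nd^ncd^{-n})_{n\geq0}$ freely generates a free subgroup of this group, as one sees by projecting onto $F(c,d)$.
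Hence $B'$ is obtained from $B_1$ by attaching the cylinder over an infinite rose along two $\pi_1$-injective maps.
It follows that $B'$ is aspherical and that $\pi_1(B_1)$ embeds in $\pi_1(B')$, which gives (ii) and (iii).

For $n=0$, relation \eqref{eq:hnn} reads $c=u^{-1}du$.
The remaining relations \eqref{eq:hnn} then express every $y_n$ in terms of $d$ and $u$.
Since $a$ and $b$ generate $\pi_1(B)$ and occur among the $y_n$, the elements $d$ and $u$ generate $\pi_1(B')$.
\end{proof}

Let $X$ be obtained from $W$ by adding a loop $t$ and two-cells for the relations
\begin{equation}\label{eq:shift}
tat^{-1}=d\,,\qquad tbt^{-1}=u\,.
\end{equation}
Equivalently, we attach $R\times[0,1]$ to $W$, with one end along $(a,b)$ and the other along $(d,u)$.
Put $\Gamma=\pi_1(X)$, and let $\chi:\Gamma\to\ZZ$ be the homomorphism that sends $t$ to $1$ and all edges of $W$ to $0$.

\begin{proposition}\label{prop:chain}
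The complex $X$ is aspherical, and $\Delta$ embeds in $\Gamma$.
Moreover, $x_v\neq x_w$ in $\Gamma$ whenever $v\in V_i$, $w\in V_j$ and $i\neq j$.
\end{proposition}

\begin{proof}
The infinite cyclic cover $X_\infty$ associated with $\chi$ consists of copies $W_k$ of $W$, for $k\in\ZZ$, and of cylinders joining the loops $(d,u)$ of $W_k$ to the loops $(a,b)$ of $W_{k+1}$.
For $m\leq n$, let $X_{m,n}$ be the union of $W_m,\dots,W_n$ and the cylinders between them.

Fix $m$.
We claim that, for all $n\geq m$, the complex $X_{m,n}$ is aspherical and its fundamental group is generated by the loops $d,u$ of $W_n$.
For $n=m$, this is Lemma~\ref{lem:step} with $B=R$ and $\theta$ the identity.
To pass from $n$ to $n+1$, let $B$ be the union of $X_{m,n}$ and the next cylinder, and let $\theta$ be the inclusion of the free end of that cylinder.
Then $B$ deformation retracts onto $X_{m,n}$, the map $\theta$ is surjective on fundamental groups, and $B\cup_\theta W=X_{m,n+1}$.
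So Lemma~\ref{lem:step} applies again and proves the claim.
It also shows that $\pi_1(X_{m,n})$ embeds in $\pi_1(X_{m,n+1})$.

Now let $m\leq0\leq n$.
By parts (ii) and (iii) of Lemma~\ref{lem:step}, the copy of $\Delta$ in $W_0$ embeds in $\pi_1(X_{m,0})$, and the required inequalities between the loops $x_v$ of $W_0$ hold in that group.
By the previous paragraph, both statements persist in $\pi_1(X_{m,n})$.

Every compact subset of $X_\infty$ lies in some $X_{m,n}$ with $m\leq0\leq n$.
Hence $X_\infty$ is aspherical, and both statements hold in $\pi_1(X_\infty)=\ker\chi$.
The proposition follows.
\end{proof}

Note that the maps $\pi_1(X_{m,n})\to\pi_1(X_{m-1,n})$ are not claimed to be injective.
Extending the chain to the left imposes further relations on $a$ and $b$.
This is why Proposition~\ref{prop:aspherical} was needed for arbitrary $B$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
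Proposition~\ref{prop:chain} gives the embedding $\Delta<\Gamma$ and property (ii).

Let $\Lambda=\langle a,b\rangle<\Gamma$.
By Lemma~\ref{lem:step}(i) for $B=R$ and by \eqref{eq:shift}, the subgroup $t\Lambda t^{-1}=\langle d,u\rangle$ contains all edges of $W$.
So $\Gamma$ is generated by $a,b,t$, and $t^{-1}\Lambda t\subset\Lambda$.
The families $(x_v)_{v\in V_i}$ form a bounded coset system for $\Lambda$, with $S=\{a,b\}$ and $T$ the image of $\Sigma$.
Indeed, condition (a) of Definition~\ref{def:system} holds by Proposition~\ref{prop:chain}, and condition (b) is relation \eqref{eq:squares}, with $\pi(v)=vs^{-1}$.
By Proposition~\ref{prop:criterion}, $\Gamma$ is not properly proximal.
This proves (i).

It remains to compute the $L^2$-Betti numbers.
Since $\Gamma$ is infinite, $\bet_0(\Gamma)=0$.
In degree one, we use L\"uck's argument for mapping tori \cite[Theorem~1.39]{lueck}.
The kernel of $\chi$ is the increasing union of the subgroups $t^k\Lambda t^{-k}$, $k\geq0$.
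The subgroup $\chi^{-1}(m\ZZ)$, which has index $m$, is therefore generated by $a$, $b$ and $t^m$.
So $m\,\bet_1(\Gamma)\leq3$ for all $m\geq1$, and $\bet_1(\Gamma)=0$.

For degree two, fix $i$ and consider the $2|V_i|$ cells \eqref{eq:squares} with $v\in V_i$.
Their boundaries involve only the $|V_i|+2q+2$ edges $x_v$ ($v\in V_i$), $a$, $b$ and $\Sigma$.
In the cellular chain complex of $X$ with coefficients in $L(\Gamma)$, the module $Z_i$ of two-cycles supported on these cells thus has dimension at least $|V_i|-2q-2$.
All three-cells of $X$ lie in $K$, so all two-boundaries are supported in $K$.
Hence $Z_i$ embeds in $H_2(X;L(\Gamma))=H_2(\Gamma;L(\Gamma))$, and
\begin{equation}\label{eq:scaling}
\bet_2(\Gamma)\geq|V_i|-2q-2\,.
\end{equation}
Letting $i\to\infty$ and using \eqref{eq:sizes}, we find that $\bet_2(\Gamma)=\infty$.

Finally, $H_n(X,K;L(\Gamma))=0$ for $n\geq3$.
The long exact sequence of the pair gives $H_n(\Delta;L(\Gamma))\cong H_n(\Gamma;L(\Gamma))$ for all $n\geq3$, and \eqref{eq:induction} completes the proof of (iii).
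\end{proof}

\section{Concluding remarks}

The term $|V_i|$ in \eqref{eq:scaling} is the first $L^2$-Betti number of $\pi_1(A_i)$, that is, the number of cosets multiplied by $\bet_1(F)$.
The error term does not depend on $i$ because the alphabet $\Sigma$ is finite.
The same finiteness is what makes the coset system bounded.

It is also instructive to compare our coset system with the one in Example~\ref{ex:hecke}, where the subgroup itself acts on the cosets.
Our group $\Gamma$ is not finitely presented, since $\bet_2(\Gamma)=\infty$.
As $\Gamma$ is an ascending HNN extension of $\Lambda=\langle a,b\rangle$, some nontrivial word in $a$ and $b$ must be trivial in $\Lambda$.
This word acts nontrivially on $V_i$ for all large $i$, because the girths tend to infinity.
So the finite actions of $F$ that give rise to the invariant state do not descend to $\Lambda$.

Graphs of large girth are a standard source of non-exact groups \cite{osajda}, and we do not expect $\Gamma$ to be exact.
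The following restricted forms of the original problem are therefore not decided by our construction.

\begin{question}
Let $\Gamma$ be a countable group with $\bet_n(\Gamma)>0$ for some $n\geq2$.
Is $\Gamma$ properly proximal if it is exact, or if it is weakly amenable?
What if it is finitely presented?
\end{question}

The weakly amenable case is the one relevant to uniqueness of Cartan subalgebras.
By Corollary~\ref{cor:degree}, a positive answer in that case would have to use weak amenability already in the proof of proper proximality.

\end{document}
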